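# Global convergence of Sobolev gradient flows to the Gross–Pitaevskii ground state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Lu, Lu and Zhang proved that the $H^1$ and $a_0$ Sobolev gradient schemes converge along subsequences to critical points of the Gross–Pitaevskii energy. Global convergence to the ground state has remained open. We show that it can fail, even for positive initial data and arbitrarily small steps. We then prove that the same iterations, applied to $\mathbb R^3$-valued functions, converge exponentially to the ground state from almost every initial datum, for every domain, potential and repulsive interaction. Three components is optimal in dimensions two and three. The result extends to all sufficiently fine Galerkin discretizations, with mesh-independent step size and rate, and needs no maximum principle. For the scalar schemes we prove global convergence to the ground state under an explicit bound on the interaction, or after an explicit shift of the metric.

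## 1. Introduction

### 1.1 The schemes

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded connected Lipschitz domain, let $0\le V\in L^\infty(\Omega)$, and let $\beta\ge0$. We write $(\cdot,\cdot)$ for the $L^2$ product, $\|\cdot\|_p$ for the $L^p$ norm, and $\|u\|=\|\nabla u\|_2$.

Fix $k\ge1$ and a closed subspace $Y\subset H_0^1(\Omega)$, and put $H=Y^k$. Unless stated otherwise, $Y=H_0^1(\Omega)$. Define
$$E(u)=\int_\Omega \tfrac12|\nabla u|^2+\tfrac12V|u|^2+\tfrac\beta4|u|^4,\qquad M=\{u\in H:\|u\|_2=1\},$$
and $T_u=\{h\in H:(h,u)=0\}$. For $k=1$, the positive minimizer $u_*$ of $E$ on $M$ is the *ground state*. For general $k$ the minimizers are the functions $u_*\xi$ with $\xi\in\mathbb R^k$, $|\xi|=1$ (see Section 2).

Fix $0\le W\in L^\infty(\Omega)$ and $\theta\ge0$. Let $G_u:H^*\to H$ be the Riesz map of the inner product
$$b_u(y,z)=\int_\Omega\nabla y:\nabla z+(W+\theta\beta|u|^2)\,y\cdot z .$$
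For $u\ne0$ put
$$g(u)=G_u\big(E'(u)-\gamma(u)u\big),\qquad \gamma(u)=\frac{(G_uE'(u),u)}{(G_uu,u)},\tag{1.1}$$
so that $g(u)\in T_u$. The Sobolev gradient scheme is
$$u_{n+1}=\Phi_{\alpha_n}(u_n),\qquad \Phi_\alpha(u)=\frac{u-\alpha g(u)}{\|u-\alpha g(u)\|_2}.\tag{1.2}$$

For $k=1$, the choices $(W,\theta)=(0,0)$, $(V,0)$, $(V,1)$ give the $H^1$, $a_0$ and $a_u$ schemes of [1]. Constant $W$ and $\theta=0$ give the shifted $H^1$ scheme of [2]. For $k>1$ the map $G_u$ acts componentwise, so a step requires $k$ times as many solves with one scalar operator.

A point $w\in M$ is *critical* if $g(w)=0$. Then $E'(w)=\lambda(w,\cdot)$ with multiplier $\lambda=\gamma(w)$. It is *stable* if the form
$$\mathcal H_w(h,z)=E''(w)(h,z)-\lambda(h,z)$$
is positive semidefinite on $T_w$.

### 1.2 Previous results

Chen, Lu, Lu and Zhang [1] proved, for small steps, that the $H^1$ and $a_0$ schemes dissipate energy and that their limit points are critical. They also proved that all three schemes converge exponentially when started near $u_*$. Later work treats rotation, general preconditioners and sharp local rates [6–9]. Zheng and Zhang [6] prove that, after spatial discretization, the whole sequence converges to some critical point.

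Earlier results on global convergence *to the ground state* rest on positivity; see the survey in [5, §1.2].

- Henning and Peterseim [3] treat the $a_u$ scheme with $u_0\ge0$. Hauck, Liang and Peterseim [4] treat its monotone finite element version. Analogous results hold for the damped $J$-method and the normalized gradient flow.
- Li, Zheng and Zhang [5] obtained the first such theorem for a method that inverts only a shifted Laplacian. Theirs is a splitting method. It requires positive data, a monotone discretization, and a step of the order of the mesh size or smaller.

For the $H^1$ and $a_0$ schemes, the obstacle is identified in [1, §3.1]. The best global result recorded for them in [5, Table 1] is still convergence to a critical point.

### 1.3 New results

Call $Z\subset H$ a *Lipschitz graph* if there are $v\in H\setminus\{0\}$ and $c>0$ with
$$\operatorname{dist}(x-y,\mathbb Rv)\ge c\|x-y\|\qquad(x,y\in Z).\tag{1.3}$$
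A set is *thin* if it is covered by countably many Lipschitz graphs. Thin sets are meagre and null for every nondegenerate Gaussian measure. In finite dimensions they are Lebesgue null (Lemma 13).

By *the data* we mean $\Omega,V,\beta,W,\theta,k$. Fix any $E_0>E(u_*)$, and start the scheme at $u_0=x/\|x\|_2$, where $x$ lies in the open cone
$$\mathcal C=\{x\in H\setminus\{0\}:E(x/\|x\|_2)<E_0\}.$$
A step sequence is *$\bar\alpha$-admissible* if it is fixed in advance and $\underline\alpha\le\alpha_n\le\bar\alpha$ for some $\underline\alpha>0$. This is the form of the step restriction in [1].

**Theorem 1 (global convergence).** There are $\bar\alpha,\kappa>0$, depending only on the data and $E_0$, such that the following hold for every $\bar\alpha$-admissible step sequence.

(i) For every $x\in\mathcal C$, the whole sequence $u_n$ converges in $H_0^1$ to a critical point. For $x$ outside a thin set, the limit is stable.

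(ii) Assume one of the following:

- (a) $k\ge3$;
- (b) $k=2$ and $d=1$;
- (c) $k\ge1$ and $\beta\|\psi\|_4^4<\frac49(\nu_2-\nu_1)$, where $\nu_1<\nu_2$ are the first two Dirichlet eigenvalues of $-\Delta+V$ and $\psi$ is the normalized first eigenfunction.

Then there is a thin, relatively closed, nowhere dense set $Z\subset\mathcal C$ such that, for every $x\in\mathcal C\setminus Z$,
$$\|u_n-u_*\xi\|\le C_x\exp(-\kappa\underline\alpha n)\qquad(n\ge0).$$
The unit vector $\xi$ and the constant $C_x$ depend on the orbit.

Thus random initialization in $\mathcal C$ finds the ground state with probability one. One recovers $\pm u_*$ by normalizing any nonzero component of the limit. We do not claim a bound on $C_x$.

**Theorem 2 (Galerkin discretizations).** Assume (a), (b) or (c). Let $Y_j\subset H_0^1(\Omega)$ be finite-dimensional spaces with $\operatorname{dist}(z,Y_j)\to0$ for every $z\in H_0^1(\Omega)$. There is $j_0$ such that, for $j\ge j_0$, the scalar ground state $u_{*,j}$ in $Y_j$ is unique up to sign, and Theorem 1 holds for $Y=Y_j$ with $u_{*,j}$ in place of $u_*$. The constants $\bar\alpha$ and $\kappa$ do not depend on $j$.

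This covers high-order finite elements and spectral Galerkin methods with exact integration, where positivity arguments are unavailable.

**Theorem 3 (the number of components is optimal).** Let $k=1$, or let $k=2$ and $d\ge2$. On every $\Omega$ there are a smooth $V\ge0$, a number $\beta>0$ and a nonempty open set $U\subset M$ with the following property. For each $(W,\theta)$ there is $\bar\alpha>0$ such that no orbit starting in $U$ with $\bar\alpha$-admissible steps converges to a minimizer.

The last two theorems concern scalar schemes with positive data. The first shows that the theorem of [3] is false for the $H^1$ and $a_0$ schemes.

**Theorem 4 (positive data do not suffice).** Let $k=1$, $V=W=0$, $\theta=0$ and $\beta=1$, so that the $H^1$ and $a_0$ schemes coincide. There are a polygon $\Omega\subset\mathbb R^2$, a number $\bar\alpha>0$ and an open set $U\subset M$ such that:

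- $U$ contains bounded functions that are smooth and strictly positive in $\Omega$;
- every orbit starting in $U$ with $\bar\alpha$-admissible steps converges to a sign-changing critical point.

**Theorem 5 (an explicit shift suffices).** Let $k=1$, $\beta>0$, $\theta=0$ and $0\le u_0\in M\cap L^\infty$. Let $W=W_0+\sigma$, where $0\le W_0\le V$ and the constant $\sigma$ satisfies
$$\sigma\ge4\Lambda,\qquad \Lambda=\max\{\beta\|u_0\|_\infty^2,\ 8E(u_0)+2\|V\|_\infty\}.$$
For all steps $\alpha_n\in[\underline\alpha,1]$ with $\underline\alpha>0$, the iterates are nonnegative and converge exponentially to $u_*$ in $H_0^1$.

For $W_0=0$ this method inverts only a fixed shifted Laplacian. In contrast with [5], the result holds in function space.

**Sources of the ideas.** Adding components to remove spurious minima is the Burer–Monteiro idea. The test fields in Proposition 9 adapt those used for harmonic maps into spheres [10] and for synchronization on spheres [11, 12]. For $k=3$ their total second variation is exactly zero, and a further trace argument is needed. Finite-dimensional landscape results for small $\beta$ appear in [13]. Lemma 11 is the standard Łojasiewicz argument [14]. Section 5 is a Hilbert space version of saddle avoidance [16, 17]. Dumbbells and rings are classical sources of local minimizers [18, 19].

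## 2. Preliminaries

In Sections 2–5, unless stated otherwise, constants depend only on the data and $E_0$, and not on $Y$.

The Cauchy–Schwarz inequality gives
$$(G_uu,u)\ge\|u\|_2^4/b_u(u,u).\tag{2.1}$$
Also $\|G_u\|_{H^*\to H}\le1$, and $E$ and $b_u$ are continuous polynomials in $u$, since $H_0^1\subset L^4$. Hence $g$ and $\gamma$ are smooth on $H\setminus\{0\}$. On each set $\{\|u\|\le R,\ \|u\|_2\ge\frac12\}$ they are bounded and Lipschitz, with bounded derivatives, uniformly in $Y$.

**Lemma 6.** Let $u\in M$, $E(u)\le E_0$ and $0\le\alpha\le1$. Then
$$\|\Phi_\alpha(u)-u\|\le C\alpha\|g(u)\|,\qquad \|\Phi_\alpha(u)-u+\alpha g(u)\|\le C\alpha^2.\tag{2.2}$$
There is $\bar\alpha\in(0,1]$ such that, for $\alpha\le\bar\alpha$,
$$E(\Phi_\alpha(u))\le E(u)-\tfrac\alpha2\|g(u)\|^2.\tag{2.3}$$

*Proof.* Write $g=g(u)$. The identity $\|u-\alpha g\|_2^2=1+\alpha^2\|g\|_2^2$ gives (2.2). It also gives $E(\Phi_\alpha(u))\le E(u-\alpha g)$, because $E(tz)\le E(z)$ for $0\le t\le1$. Finally, $E'(u)g=b_u(g,g)\ge\|g\|^2$, so Taylor's formula yields $E(u-\alpha g)\le E(u)-(\alpha-C\alpha^2)\|g\|^2$. ∎

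For scalar or vector arguments define
$$a_w(y,z)=\int\nabla y:\nabla z+(V+\beta|w|^2)\,y\cdot z.$$
Let $\mu_1^Y(w)\le\mu_2^Y(w)\le\dots$ be the eigenvalues of this form on the scalar space $Y$. We omit the superscript when $Y=H_0^1(\Omega)$. In that case it is classical that $\mu_1(w)$ is simple and has a positive eigenfunction.

If $w$ is critical with multiplier $\lambda$, put $Q_w(y,z)=a_w(y,z)-\lambda(y,z)$ and $Q_w(z)=Q_w(z,z)$. Then $Q_w(w,\cdot)=0$ on $H$, so $\lambda$ is one of the eigenvalues $\mu_i^Y(w)$. Also $0\le\lambda\le4E(w)$. Direct expansion gives
$$\mathcal H_w(h,z)=Q_w(h,z)+2\beta\int(w\cdot h)(w\cdot z),\tag{2.4}$$
$$E(u)-E(w)=\tfrac12Q_w(u)+\tfrac\beta4\int(|u|^2-|w|^2)^2\qquad(u\in M).\tag{2.5}$$
The second identity immediately gives the following criterion.

**Lemma 7.** Suppose that $w$ is critical and that $\lambda=\mu_1^Y(w)$ is simple, with normalized eigenfunction $\varphi$. Then $w$ is a minimizer, and the minimizers of $E$ on $M$ are exactly the functions $\varphi\xi$ with $|\xi|=1$. ∎

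For $Y=H_0^1(\Omega)$, a nonnegative eigenfunction cannot be orthogonal to the positive first eigenfunction. Hence every nonnegative scalar critical point satisfies $\lambda=\mu_1(w)$ and equals $u_*$. Applying Lemma 7 to $u_*\xi$ identifies the minimizers for every $k$.

We shall use the homogeneous extensions
$$J(x)=E(x/\|x\|_2),\qquad F(x)=\|x\|_2\,g(x/\|x\|_2).$$

**Lemma 8.** Let $w$ be critical and $L=DF(w)$. Give $H=\mathbb Rw\oplus T_w$ the equivalent inner product
$$\langle sw+h,\,s'w+h'\rangle_w=ss'+b_w(h,h').$$
Then $Lw=0$, $LT_w\subset T_w$, and
$$b_w(Lh,z)=\mathcal H_w(h,z)\qquad(h,z\in T_w).\tag{2.6}$$
In this inner product $L$ is self-adjoint and represents $J''(w)$. Moreover, $L-I$ is compact.

*Proof.* Homogeneity gives $Lw=F(w)=0$. For $h\in T_w$ we have $Lh=Dg(w)h$. Differentiating $(g(u),u)=0$ at $w$ shows that $Lh\in T_w$. Differentiating $b_u(g(u),z)=E'(u)z-\gamma(u)(u,z)$ gives (2.6).

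Likewise $J''(w)(w,\cdot)=0$ by homogeneity, and expansion of the normalization gives $J''(w)=\mathcal H_w$ on $T_w$. The form $\mathcal H_w-b_w$ contains no derivatives and is bounded on $L^4\times L^4$. Compactness follows from the compact embedding $H_0^1\subset L^4$. ∎

## 3. Stable critical points are ground states

**Proposition 9.** Let $Y=H_0^1(\Omega)$, and assume (a), (b) or (c). Every stable critical point $w$ is a minimizer.

*Proof.* By Lemma 7 it suffices to show that $\lambda=\mu_1(w)$.

**Case (a).** Put $\rho=|w|$, and $\omega=w/\rho$ where $w\ne0$. With $\mathbf e_1,\dots,\mathbf e_k$ the standard basis, define
$$h_i=\rho(\mathbf e_i-\omega_i\omega),$$
with $h_i=0$ where $w=0$.

The map $y\mapsto|y|\mathbf e_i-y_iy/|y|$ is positively homogeneous of degree one and smooth away from $0$, hence Lipschitz. Therefore $h_i\in H$, and the chain rule holds almost everywhere on $\{w\ne0\}$. On $\{w=0\}$ the gradients of $w$, $\rho$ and $h_i$ vanish almost everywhere.

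The $h_i$ are the columns of $\rho(I-\omega\otimes\omega)$. Using $\omega\cdot\partial_l\omega=0$, we find on $\{w\neq0\}$ that
$$\sum_i|h_i|^2=(k-1)\rho^2,\qquad \sum_i|\nabla h_i|^2=(k-1)|\nabla\rho|^2+2\rho^2|\nabla\omega|^2,$$
and $|\nabla w|^2=|\nabla\rho|^2+\rho^2|\nabla\omega|^2$. Let $D=\int_{\{w\ne0\}}\rho^2|\nabla\omega|^2$. Then $0=Q_w(w)=Q_w(\rho)+D$, and so
$$\sum_iQ_w(h_i)=(k-1)Q_w(\rho)+2D=(3-k)D\le0.\tag{3.1}$$

Since $h_i\cdot w=0$ pointwise, we have $h_i\in T_w$ and $\mathcal H_w(h_i,\cdot)=Q_w(h_i,\cdot)$. By stability, every term on the left of (3.1) is nonnegative. Hence every term is zero.

The Cauchy–Schwarz inequality for the semidefinite form $\mathcal H_w$ now gives $Q_w(h_i,z)=0$ for $z\in T_w$. This also holds for $z=w$, and therefore for all $z\in H$. Take $z=\zeta\mathbf e_i$ with $\zeta\in H_0^1(\Omega)$, and sum over $i$. Since $\sum_ih_i\cdot\mathbf e_i=(k-1)\rho$, we obtain
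$$Q_w(\rho,\zeta)=0\qquad\text{for all }\zeta\in H_0^1(\Omega).$$
Thus $\rho$ is a nonnegative eigenfunction with eigenvalue $\lambda$, and $\lambda=\mu_1(w)$.

**Case (b).** Dirichlet eigenvalues on an interval are simple, so $w=\varphi\xi$ for a scalar function $\varphi$. Let $\chi$ be the normalized first eigenfunction of $a_w$, and let $\xi'\perp\xi$ be a unit vector. Then $0\le\mathcal H_w(\chi\xi',\chi\xi')=\mu_1(w)-\lambda$.

**Case (c).** Suppose $\lambda\ne\mu_1(w)$. Then $\lambda\ge\mu_2(w)\ge\nu_2$. Write $\int\psi w=s\xi$ with $s\ge0$ and $|\xi|=1$, and put
$$\ell=\lambda-\nu_1,\quad \delta=\nu_2-\nu_1,\quad A=\beta\|w\|_4^4,\quad B=\beta\|\psi\|_4^4.$$
We have $\ell\ge\delta$. Testing the equation for $w$ with $w$ and with $\psi\xi$ gives
$$\ell\ge A+(1-s^2)\delta,\qquad \beta\int|w|^2\psi\,(w\cdot\xi)=s\ell.$$

Let $h=\psi\xi-sw\in T_w$. Then $Q_w(h)=Q_w(\psi)\le-\ell+\sqrt{AB}$, and
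$$\beta\int(w\cdot h)^2\le\sqrt{AB}-2s^2\ell+s^2A\le\sqrt{AB}-s^2\delta.$$
By (2.4),
$$\mathcal H_w(h,h)\le-A-(1+s^2)\delta+3\sqrt{AB}\le\tfrac94B-\delta<0.$$
This contradicts stability. ∎

**Proposition 10.** In the setting of Theorem 2, put $\delta_*=\frac12(\mu_2(u_*)-\mu_1(u_*))$. For all large $j$, every stable critical point $w$ in $Y_j^k$ with $E(w)\le E_0$ satisfies
$$\lambda=\mu_1^{Y_j}(w)\le\mu_2^{Y_j}(w)-\delta_*.$$

*Proof.* Otherwise there are counterexamples $w_j$ along a subsequence. Passing to a further subsequence, $\lambda_j\to\lambda$, and $w_j\to w$ weakly in $H_0^1$ and strongly in $L^4$. Approximating test functions from $Y_j^k$ shows that $w$ is critical for the continuous problem, with multiplier $\lambda$.

Given $h\in T_w$, choose $z_j\in Y_j^k$ with $z_j\to h$. Then $h_j=z_j-(z_j,w_j)w_j$ lies in $T_{w_j}$ and converges to $h$ in $H_0^1$. Hence
$$\mathcal H_w(h,h)=\lim_j\mathcal H_{w_j}(h_j,h_j)\ge0.$$
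Proposition 9 gives $|w|=u_*$ and $\lambda=\mu_1(u_*)$.

Now $|a_{w_j}(z,z)-a_w(z,z)|\le o(1)\|z\|^2$ uniformly in $z$. By the min–max principle,
$$\mu_2^{Y_j}(w_j)\ge\mu_2(w_j)\longrightarrow\lambda+2\delta_*.$$
For large $j$ the discrete eigenvalue $\lambda_j$ therefore lies below $\mu_2^{Y_j}(w_j)-\delta_*$, and must be the first eigenvalue. This is a contradiction. ∎

## 4. Convergence of orbits

Call an orbit *descending* if $E(u_0)\le E_0$, its steps lie in $[\underline\alpha,1]$, and (2.3) holds at every step. Write $g_n=g(u_n)$. A descending orbit satisfies
$$\sum_n\alpha_n\|g_n\|^2\le2E_0.\tag{4.1}$$

We use the Łojasiewicz–Simon inequality in the following form [15, Theorem 1]. *Let $J$ be real analytic near a critical point $w$ in a Hilbert space, and let $J''(w)$ be Fredholm of index zero. Then there are $C$ and $s\in[\frac12,1)$ such that $|J(x)-J(w)|^s\le C\|J'(x)\|$ near $w$.*

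**Lemma 11.** Every descending orbit converges in $H$ to a critical point.

*Proof.* By (4.1), $g_n\to0$. Along a subsequence, $u_n\to w$ weakly in $H$ and strongly in $L^4$. Along it,
$$E'(u_n)(u_n-w)=b_{u_n}(g_n,u_n-w)+\gamma(u_n)(u_n,u_n-w)\to0.$$
Thus $\int\nabla u_n:\nabla(u_n-w)\to0$. The subsequence therefore converges strongly, and $g(w)=0$.

The numbers $\epsilon_n=E(u_n)-E(w)$ decrease to zero. If one of them vanishes, the orbit is eventually constant. Assume they are all positive.

The function $J$ is analytic, being a quotient of continuous polynomials. By Lemma 8, $J''(w)$ is Fredholm of index zero. For $u\in M$ we have $J'(u)z=b_u(g(u),z-(z,u)u)$. Hence, with constants depending on $w$, there is $r>0$ such that $\epsilon_n^s\le C\|g_n\|$ whenever $\|u_n-w\|<r$. For such $n$, concavity, (2.3) and (2.2) give
$$\epsilon_n^{1-s}-\epsilon_{n+1}^{1-s}\ge(1-s)\epsilon_n^{-s}\,\tfrac{\alpha_n}2\|g_n\|^2\ge c\|u_{n+1}-u_n\|.$$
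Choose $m$ with $\|u_m-w\|+\epsilon_m^{1-s}/c<r$. By induction, the orbit stays in the ball from step $m$ on and has finite length. It therefore converges to $w$. ∎

**Lemma 12.** Let $w$ be critical, with $E(w)\le E_0$ and $\lambda=\mu_1^Y(w)\le\mu_2^Y(w)-\delta$ for some $\delta>0$. There are $\eta,\kappa>0$, depending only on the data, $E_0$ and $\delta$, with the following property. A descending orbit that enters $\{E<E(w)+\eta\}$ converges to a minimizer, with error $O(\exp(-\kappa\underline\alpha n))$ in $H$.

*Proof.* By Lemma 7, $w=\varphi\xi$, and we may change $\xi$ freely. Given $u\in M$ with $E(u)\le E_0$, choose $\xi$ so that $\int\varphi u=s\xi$ with $s\in[0,1]$. Put $h=u-w$ and $\epsilon=E(u)-E(w)$. By (2.5),
$$\tfrac\delta2\|h\|_2^2=\delta(1-s)\le\delta(1-s^2)\le Q_w(u)=Q_w(h)\le2\epsilon.$$
Consequently $\|h\|^2\le Q_w(h)+\lambda\|h\|_2^2\le C\epsilon$.

Put $\varrho=|u|^2-|w|^2$, so that $u\cdot h=\frac12(\varrho+|h|^2)$. From (1.1) and (2.5),
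$$\begin{aligned}b_u(g(u),h)&=Q_w(u)+(\lambda-\gamma(u))(u,h)+\beta\int\varrho\,u\cdot h\\&=2\epsilon+\tfrac12(\gamma(w)-\gamma(u))\|h\|_2^2+\tfrac\beta2\int\varrho|h|^2\\&\ge2\epsilon-C\|h\|^3.\end{aligned}$$
For $\epsilon<\eta$ with $\eta$ small, this gives $\epsilon\le C\|g(u)\|\sqrt\epsilon$, that is, $\|g(u)\|^2\ge c\epsilon$.

Along the orbit, (2.3) now gives $\epsilon_{n+1}\le(1-c\alpha_n/2)\epsilon_n$ for all large $n$. Finally, (2.2) and (2.3) give $\|u_{n+1}-u_n\|\le C\sqrt{\epsilon_n}$. Summing the geometric series proves the claim. ∎

## 5. Proof of Theorems 1 and 2

**Lemma 13.**

1. Thin sets are meagre.
2. Let $f_1,f_2,\dots$ span a dense subspace of $H$. Let $c_1,c_2,\dots$ be independent real random variables with densities, such that $x=\sum c_if_i$ converges almost surely. Then $x$ almost surely avoids any given thin set.
3. Let $S$ be a $C^1$ map from an open subset of $H$ to $H$ with everywhere invertible derivative. Preimages of thin sets under $S$ are thin.

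Part 2 covers nondegenerate Gaussian measures, by the Karhunen–Loève expansion and translation invariance of thinness.

*Proof.* Let $Z$ satisfy (1.3). So does $\overline Z$, which therefore meets every line parallel to $v$ at most once. This proves part 1.

Condition (1.3) persists, with constant $c/2$, under small changes of $v$. We may thus assume $v=\sum_{i\le m}t_if_i$. Condition on $(c_i)_{i>m}$. The set of $(c_1,\dots,c_m)$ for which $x\in\overline Z$ is closed, and meets every line parallel to $(t_1,\dots,t_m)$ at most once. It is Lebesgue null by Fubini's theorem. This proves part 2.

For part 3, fix $x_0$ and put $D=DS(x_0)$. Given $\epsilon>0$, on a small ball about $x_0$ we have $\|S(x)-S(y)-D(x-y)\|\le\epsilon\|x-y\|$. If also $S(x),S(y)\in Z$, then
$$\|D\|\operatorname{dist}(x-y,\mathbb RD^{-1}v)\ge\operatorname{dist}(D(x-y),\mathbb Rv)\ge\Big(\frac c{\|D^{-1}\|}-(1+c)\epsilon\Big)\|x-y\|.$$
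So $S^{-1}(Z)$ is locally a Lipschitz graph. Separability of $H$ completes the proof. ∎

The derivative $DF$ is homogeneous of degree zero, so it is bounded on $\mathcal C$, uniformly in $Y$. Decrease the constant $\bar\alpha$ of Lemma 6 so that
$$\bar\alpha\sup_{\mathcal C}\|DF\|\le\tfrac12.\tag{5.1}$$

**Proposition 14.** For $\bar\alpha$-admissible steps, the set of $x\in\mathcal C$ whose orbit converges to an unstable critical point is thin.

*Proof.* The maps $S_n=I-\alpha_nF$ send $\mathcal C$ into itself, and have invertible derivatives by (5.1). Put $x_0=x$ and $x_{n+1}=S_n(x_n)$. Then $u_n=x_n/\|x_n\|_2$ and
$$\|x_{n+1}\|_2^2=\|x_n\|_2^2\,(1+\alpha_n^2\|g_n\|_2^2).$$
By (4.1), $u_n\to w$ implies $x_n\to tw$ for some $t>0$.

Let $w\in\mathcal C$ be an unstable critical point and let $t>0$. Put $L=DF(tw)=DF(w)$, and write $|\cdot|_w$ for the norm of Lemma 8. By that lemma, the negative spectrum of $L$ is finite and nonempty. Hence there are $\tau>0$ and an orthogonal invariant splitting $H=H_-\oplus H_+$, with $H_-\ne\{0\}$, such that
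$$L\le-\tau\ \text{ on }H_-,\qquad 0\le\bar\alpha L\le\tfrac12\ \text{ on }H_+.$$
The last bound follows from (5.1), since the spectrum does not depend on the norm.

Choose an open ball $B\subset\mathcal C$ about $tw$ on which $F-L$ is $\tau/8$-Lipschitz for $|\cdot|_w$. Let $Z_{B,N}$ be the set of $y\in B$ such that $S_n\circ\dots\circ S_N(y)\in B$ for all $n\ge N$.

Take two points of $Z_{B,N}$, and write the difference of their orbits at time $n\ge N$ as $p_n+q_n\in H_-\oplus H_+$. If $|p_n|_w>|q_n|_w$, then
$$|p_{n+1}|_w\ge(1+\tfrac34\alpha_n\tau)|p_n|_w,\qquad |q_{n+1}|_w\le(1+\tfrac14\alpha_n\tau)|p_n|_w.$$
So the inequality $|p_n|_w>|q_n|_w$ would persist and $|p_n|_w$ would tend to infinity. This is impossible in $B$. Hence $|p_N|_w\le|q_N|_w$, and $Z_{B,N}$ satisfies (1.3) with any nonzero $v\in H_-$.

Countably many of these balls cover all the points $tw$ under consideration. The set in the proposition is therefore contained in a countable union of sets
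$$(S_{N-1}\circ\dots\circ S_0)^{-1}(Z_{B,N}).$$
These are thin by Lemma 13. ∎

*Proof of Theorems 1 and 2.* Lemmas 6 and 11 and Proposition 14 prove Theorem 1(i) for every $Y$, with the same $\bar\alpha$.

Assume (a), (b) or (c), and let $Y=H_0^1(\Omega)$, or $Y=Y_j$ with $j$ large. The minimum of $E$ is then below $E_0$, and minimizers are stable. By Propositions 9 and 10 and Lemma 7, every stable critical point in $\mathcal C$ is a minimizer and satisfies the hypothesis of Lemma 12 with $\delta=\delta_*$. Lemma 7 also gives the uniqueness assertion of Theorem 2.

Let $Z$ be the set of $x\in\mathcal C$ whose limit is not a minimizer. It is thin by part (i). By Lemma 12,
$$\mathcal C\setminus Z=\bigcup_n\{x\in\mathcal C:E(u_n)<\min_ME+\eta\},$$
which is open. Thus $Z$ is relatively closed and meagre, hence nowhere dense by Baire's theorem. Lemma 12 gives the rate, with $\kappa$ independent of $j$. ∎

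## 6. Proof of Theorem 3

We choose below a function $0\le\psi\in C_c^\infty(\Omega)$ with $\|\psi\|_2=1$, and $w\in M$ with $|w|=\psi$. Set $V=\beta(\|\psi\|_\infty^2-\psi^2)$. On $M$, the energy then differs by a constant from
$$I_\beta(u)=\tfrac12\|u\|^2+\tfrac\beta4\int(|u|^2-\psi^2)^2.$$
Put $\ell=\frac12\|w\|^2+1$ and
$$X=\{u\in H:|u|=\psi,\ \tfrac12\|u\|^2\le\ell\}.$$
This set is compact in $L^2$. We arrange that $X$ is the disjoint union of compact sets $X_0$ and $X_1$, with $w\in X_1$ and $\psi\xi\in X_0$ for all unit vectors $\xi$.

**The case $k=1$.** Take $\psi=\psi_1+\psi_2$, where $\psi_i\ge0$ and the sets $\{\psi_i>0\}$ are disjoint balls. Put $w=\psi_1-\psi_2$. For $u\in X$, the quotient $u/\psi$ is locally $H^1$ and has values $\pm1$ on each ball, so it is constant there. We may take $X_0=\{\pm\psi\}$ and $X_1=\{\pm w\}$.

**The case $k=2$, $d\ge2$.** Use polar or cylindrical coordinates $(y,\vartheta)$ about a point of $\Omega$, with $y=r$ or $y=(r,x_3)$. Take $\psi=\psi(y)$ positive exactly for $y$ in a small interval or disc $D$ away from the axis. Put $w=\psi\,(\cos\vartheta,\sin\vartheta)$.

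For $u\in X$, the map $\omega=u/\psi$ belongs to $H^1_{\rm loc}(D\times S^1;S^1)$. Its winding number
$$m(y)=\frac1{2\pi}\int_0^{2\pi}\omega\wedge\partial_\vartheta\omega\,d\vartheta$$
is an integer for almost every $y$. In distributions,
$$\partial_{y_i}m=\frac1\pi\int_0^{2\pi}\partial_{y_i}\omega\wedge\partial_\vartheta\omega\,d\vartheta.$$
Indeed, this holds for smooth $\mathbb R^2$-valued maps by integration by parts, and extends by density. The right side vanishes because both derivatives are orthogonal to $\omega$. So $m$ is a constant integer.

This integer equals $\int_D\chi m\,dy$ for a fixed $\chi\in C_c^\infty(D)$ of integral one. It is therefore continuous along $L^2$-convergent sequences in $X$, since these also converge weakly in $H^1$. Take $X_0=\{m=0\}$ and $X_1=\{m\ne0\}$.

**Conclusion in both cases.** Let $3\delta>0$ be the $L^2$ distance between $X_0$ and $X_1$. For large $\beta$, every $u\in M$ with $I_\beta(u)\le\ell$ has $L^2$ distance less than $\delta$ from $X$. Otherwise, counterexamples with $\beta\to\infty$ would have a subsequence converging in $L^4$ to a point of $X$. Fix such a $\beta$.

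Each minimizer $u_*\xi$ is within $\delta$ of $X$. Taking moduli gives $\|u_*-\psi\|_2<\delta$, so each minimizer is within $\delta$ of $X_0$. The open set
$$U=\{u\in M:I_\beta(u)<\ell,\ \operatorname{dist}_{L^2}(u,X_1)<\delta\}$$
contains $w$. By Lemma 6, sufficiently small steps do not increase $I_\beta$ and move points of $U$ by less than $\delta$ in $L^2$. Hence $U$ is invariant. Its closure contains no minimizer. ∎

## 7. Proof of Theorem 4

We first work on two disjoint squares. Tall, thin positive ridges in the second square carry almost no mass, but their cubic term pushes the rest of the solution below zero there. An energy barrier makes this sign change permanent. We then join the squares by a thin channel.

Let $D_1=(0,\pi)^2$, $D_2=(2\pi,3\pi)\times(0,\pi)$, and
$$\Omega_\delta=D_1\cup D_2\cup\big([\pi,2\pi]\times(1,1+\delta)\big),\qquad 0\le\delta\le1.$$
Extending by zero, regard $Y_\delta=H_0^1(\Omega_\delta)$ as a subspace of $H_0^1(\Omega_1)$. The estimates of Section 2 are then uniform in $\delta$. The flow $\dot u=-g(u)$ preserves $M$ and decreases $E$, so it exists for all $t\ge0$. In Steps 1–3 we take $Y=Y_0$ and write $G=(-\Delta)^{-1}$.

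**Step 1: an energy barrier.** Let $\psi_i\ge0$ be the normalized first Dirichlet eigenfunction of $D_i$. Its eigenvalue is $2$, and the next eigenvalue is $5$. Let $\phi$ be the ground state on $D_1$, with energy $E_1$ and multiplier $\lambda$. It is critical in $Y_0$, and
$$2<\lambda=4E_1-\|\phi\|^2\le4E(\psi_1)-2=2+\frac9{4\pi^2}<5.$$
If $(u,\psi_2)=0$, both squares contribute nonnegatively to $Q_\phi(u)$. Put $p(u)=(u,\psi_1)(u,\psi_2)$. By (2.5) and the symmetry between the squares,
$$u\in M,\quad p(u)=0\quad\Longrightarrow\quad E(u)\ge E_1.\tag{7.1}$$

**Step 2: a forced flow.** The $H_0^1$-orthogonal projection onto $T_v$ is
$$P_vz=z-\frac{(z,v)}{(Gv,v)}Gv.$$
Consider
$$\dot v=-g(v)-\varepsilon e^{-3t}P_v\psi_2,\qquad v(0)=\phi.\tag{7.2}$$
The solution stays in $M$. Since $\|\psi_2\|^2=2$,
$$\frac d{dt}E(v)\le-\|g(v)\|^2+\sqrt2\,|\varepsilon|e^{-3t}\|g(v)\|\le\tfrac12\varepsilon^2e^{-6t}.\tag{7.3}$$
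In particular, the solution is global.

By (2.6), $Dg(\phi)\psi_2=(1-\lambda/2)\psi_2$. Differentiating (7.2) in $\varepsilon$ gives, for fixed $T$,
$$v(T)=\phi-\varepsilon a(T)\psi_2+O(\varepsilon^2),$$
where $\dot a=(\lambda/2-1)a+e^{-3t}$ and $a(0)=0$. The function $a$ is positive and increasing for $t>0$. By (2.5) and $\phi\psi_2=0$,
$$E(v(T))=E_1-\tfrac12(\lambda-2)a(T)^2\varepsilon^2+O(\varepsilon^3).$$
Choose $T$ with $\frac12(\lambda-2)a(T)^2>\frac1{12}e^{-6T}$. Then fix $\varepsilon>0$ so small that
$$p(v(T))<0,\qquad E(v(T))+\tfrac1{12}\varepsilon^2e^{-6T}<E_1.\tag{7.4}$$

**Step 3: nonnegative data reproduce the force.** There are $0\le s_j\in C_c^\infty(D_2)$ with
$$s_j\to0\ \text{ in }L^{5/2},\qquad s_j^3\to2\varepsilon\psi_2\ \text{ in }H^{-1}.\tag{7.5}$$
To construct them, choose uniformly bounded $0\le\zeta_j\in C_c^\infty(D_2)$ with $\zeta_j^3\to2\varepsilon\psi_2$ in $L^2$. Choose smooth $1$-periodic functions $m_j\ge0$ with $\int_0^1m_j^3=1$ and $\int_0^1m_j^{5/2}\to0$; narrow bumps will do. For fixed $j$ and $N\to\infty$, the functions $\zeta_j^3m_j(Nx_1)^3$ converge to $\zeta_j^3$ weakly in $L^2$, hence strongly in $H^{-1}$. Take $s_j=\zeta_j\,m_j(N_jx_1)$ with $N_j$ large enough.

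For large $j$, let $u^j(t)$ solve $\dot u=-g(u)$ with
$$u^j(0)=(1-\|s_j\|_2^2)^{1/2}\phi+s_j.$$
This initial value is nonnegative and lies in $M$. Put $v_j=u^j-e^{-t}s_j$. Then $\|v_j(t)\|_2\to1$ uniformly in $t$.

Define
$$\Gamma(y,f)=-Gf+\frac{\|y\|_2^2+(Gf,y)}{(Gy,y)}\,Gy.$$
Then $g(u)=u-\Gamma(u,u^3)$, and therefore
$$\dot v_j=-v_j+\Gamma\big(v_j+e^{-t}s_j,\ (v_j+e^{-t}s_j)^3\big).$$
Since $G(2\psi_2)=\psi_2$, the right side of (7.2) equals $-v+\Gamma(v,v^3+2\varepsilon e^{-3t}\psi_2)$.

Put $R^2=2(E_1+\varepsilon^2+1)$, and consider the initial time interval on which $\|v_j\|\le R$. The map $\Gamma:L^2\times H^{-1}\to H_0^1$ is Lipschitz on bounded sets where $(Gy,y)$ is bounded below by a positive constant. By (2.1) and (7.5), such a bound holds for $y=v_j$ and $y=u^j$, uniformly for large $j$.

In two dimensions $H_0^1\subset L^{10}$ and $L^{10/9}\subset H^{-1}$. Hölder's inequality gives
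$$\|v_j^2s_j\|_{H^{-1}}+\|v_js_j^2\|_{H^{-1}}\le C_R\big(\|s_j\|_{5/2}+\|s_j\|_{5/2}^2\big).$$
Expanding the cube and using (7.5), we obtain
$$\dot v_j=-g(v_j)-\varepsilon e^{-3t}P_{v_j}\psi_2+r_j,\qquad \|r_j(t)\|\le\eta_je^{-t},\quad\eta_j\to0.\tag{7.6}$$
The computation (7.3) does not use $\|v\|_2=1$. It now gives
$$\frac d{dt}E(v_j)\le\tfrac12\varepsilon^2e^{-6t}+C_R\eta_je^{-t}.\tag{7.7}$$
Since $E(v_j(0))\le E_1$, it follows for large $j$ that $\|v_j\|$ never reaches $R$. Thus (7.6) and (7.7) hold for all $t\ge0$.

Gronwall's inequality gives $v_j(T)\to v(T)$. By (7.4) and (7.7), we can fix $j$ and $c>0$ such that
$$p(v_j(T))<0,\qquad E\big(v_j(t)/\|v_j(t)\|_2\big)\le E_1-c\quad(t\ge T).$$
By (7.1), $p(v_j(t))<0$ for all $t\ge T$.

With $j$ fixed, $\|u^j(t)-v_j(t)\|=e^{-t}\|s_j\|\to0$. For large $T'$, the normalized segment from $v_j(T')$ to $u^j(T')$ therefore lies in $\{E<E_1\}$. Using (7.1) again,
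$$p(u^j(T'))<0,\qquad E(u^j(T'))<E_1.\tag{7.8}$$
Write $\bar u=u^j(0)\ge0$.

**Step 4: opening the channel.** As $\delta\downarrow0$, the spaces $Y_\delta$ decrease to $Y_0$. Indeed, an $H^1(\mathbb R^2)$ function vanishing almost everywhere outside the two squares belongs to $Y_0$. Hence the orthogonal projections onto $Y_\delta$ converge strongly to the projection onto $Y_0$. The Green operators, which are these projections composed with the Green operator of $\Omega_1$, also converge strongly.

The corresponding vector fields thus satisfy $g_\delta(u)\to g_0(u)$ for each nonzero $u\in Y_0$. By the uniform Lipschitz bounds, dominated convergence and Gronwall's inequality, the flow in $Y_\delta$ from $\bar u$ converges at time $T'$ to $u^j(T')$.

Put
$$e_\delta=\inf\{E(u):u\in Y_\delta,\ \|u\|_2=1,\ p(u)=0\}.$$
Weak compactness, lower semicontinuity and (7.1) give $\liminf_{\delta\to0}e_\delta\ge E_1$. By (7.8), we can fix $\delta>0$ such that, on the connected polygon $\Omega=\Omega_\delta$, the flow from $\bar u$ lies at time $T'$ in the open set
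$$O=\{u\in M:p(u)<0,\ E(u)<e_\delta\}.$$

**Step 5: discrete time.** By (2.2), the scheme is a consistent one-step method for $\dot u=-g(u)$. The discrete Gronwall inequality gives a neighbourhood $U$ of $\bar u$ and a number $\bar\alpha>0$ such that every orbit from $U$ with $\bar\alpha$-admissible steps enters $O$. We take $\bar\alpha$ small enough for (2.3) to hold along these orbits.

If $u_n\in O$, the path $\Phi_\alpha(u_n)$, $0\le\alpha\le\alpha_n$, has energy below $e_\delta$. So $p$ cannot vanish on it, and $u_{n+1}\in O$. By Lemma 11, the orbit converges to a critical point with $p\le0$. Since $p(\pm u_*)>0$, this limit is not $\pm u_*$, and therefore changes sign.

Finally, approximate $\bar u$ by a nonnegative function in $C_c^\infty(\Omega)$, add a small positive multiple of the first Dirichlet eigenfunction of $\Omega$, and normalize. This gives a bounded, smooth, strictly positive element of $U$. ∎

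## 8. Proof of Theorem 5

Put $K=\sqrt{\Lambda/\beta}$ and $G=(-\Delta+W_0+\sigma)^{-1}$. The operator $\sigma G$ preserves positivity. It is a contraction on $L^2$ and on $L^\infty$, and hence on $L^4$.

Suppose that $u\in M$, $0\le u\le K$ and $E(u)\le E(u_0)$. These conditions hold for $u_0$. We show that a step of size $\alpha\le1$ preserves them and satisfies (2.3).

We first bound $\gamma=\gamma(u)$ independently of $\sigma$. Set
$$q=\int|\nabla u|^2+W_0u^2\le2E(u_0)\le\sigma,\qquad N=(V-W_0)u+\beta u^3\ge0.$$
Then $GE'(u)=u-\sigma Gu+GN$, so
$$\gamma=\frac1{(Gu,u)}-\sigma+\frac{(N,Gu)}{(Gu,u)}.$$
By (2.1) and contractivity,
$$\frac1{\sigma+q}\le(Gu,u)\le\frac1\sigma,\qquad 0\le(N,Gu)\le\frac{\|V\|_\infty+\beta\|u\|_4^4}\sigma.$$
It follows that
$$0\le\gamma\le q+2\|V\|_\infty+2\beta\|u\|_4^4\le8E(u)+2\|V\|_\infty\le\Lambda.$$

Next write
$$u-\alpha g(u)=(1-\alpha)u+\alpha\,Gf(\cdot,u),\qquad f(x,t)=(\sigma+\gamma-V(x)+W_0(x))\,t-\beta t^3.$$
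For $0\le t\le K$ we have $\partial_tf\ge\sigma-\|V\|_\infty-3\Lambda\ge0$. Hence
$$0\le f(x,t)\le f(x,K)\le(\sigma+\gamma-\Lambda)K\le\sigma K.$$
Thus $0\le u-\alpha g(u)\le K$ for all $\alpha\in[0,1]$. Normalization divides by a number at least one, so $0\le\Phi_\alpha(u)\le K$.

Write $g=g(u)$. On the segment from $u$ to $u-\alpha g$,
$$E''(g,g)\le\int|\nabla g|^2+(\|V\|_\infty+3\Lambda)g^2\le b_u(g,g).$$
Consequently
$$E(\Phi_\alpha(u))\le E(u-\alpha g)\le E(u)-\Big(\alpha-\frac{\alpha^2}2\Big)b_u(g,g),$$
which implies (2.3).

The orbit is therefore descending and nonnegative. By Lemma 11 it converges to a nonnegative critical point, which must be $u_*$. Lemma 12 gives the exponential rate. ∎
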